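\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\extd}{{\rm d}}
\newcommand{\bd}{{\bar\extd}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\bn}{{\bf n}}

\begin{document}

\title[Wave operators on general quantum spacetimes]{Wave operators on general quantum spacetimes: the number of extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, quantum anomaly, differential calculus, wave operator, star product, isometric immersion, Schwarzschild black hole}
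\subjclass[2020]{Primary 81R60, 58B32, 53D55; Secondary 53C42, 83C57}

\begin{abstract}
On a quantum spacetime the wave operator can arise as the partial derivative along an extra cotangent direction. We show that this can be arranged for every pseudo-Riemannian metric on every symplectic manifold, for any star product and to all orders, and we count the extra directions required. In dimension $n$, at most $n^2/4+6n+1$ are needed globally, and the leading term is optimal. For a generic analytic metric the local number is exactly $\lceil n(n-1)/4\rceil$. For even $n\ge4$ it falls to exactly $\lceil (n-1)(n-2)/4\rceil$ if the Poisson bracket may be chosen to suit the metric. One extra dimension is locally enough for all analytic metrics precisely when $n\le 3$. A generic four-dimensional spacetime needs two, whatever its nonzero Poisson bracket, and two suffice locally for every analytic one. We also give a quadratic Poisson structure on $\R^5$ for which no finite number of extra dimensions allows a calculus. As an application we obtain a calculus with one extra dimension, and its wave operator, on the whole Kruskal extension of the Schwarzschild black hole.
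\end{abstract}
\maketitle

\section{Introduction}

The paper consists of a general theory, in Sections 2--5, and an application to black holes in Section 6. We start with a manifold $M$ of dimension $n$ whose functions are deformed, with parameter $\lambda$, to a noncommutative algebra $A$. Given a metric $g$ on $M$, we ask for a differential calculus on $A$ in which
\begin{equation}\label{principle}
\extd f=\extd' f+\frac{\lambda}{2}(\square f)\theta'.
\end{equation}
Here $\theta'$ is a 1-form with no classical counterpart, $\extd' f$ collects the remaining components, and $\square$ deforms the wave operator of $g$. Our main results, Theorems~\ref{global} and~\ref{local}, show that such a calculus exists for every metric when the Poisson bracket is symplectic, and determine how large it has to be.

The number $k$ of cotangent directions beyond the classical $n$ can always be kept below $n^2/4+6n+2$. Locally, for analytic data, one can take
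\[ k=\Big\lceil \frac{n(n-1)}{4}\Big\rceil \qquad\text{or}\qquad k=\Big\lceil \frac{(n-1)(n-2)}{4}\Big\rceil .\]
The first value applies when the symplectic form is prescribed, and the second (for $n\ge4$) when we may choose it. Theorem~\ref{lower} shows that neither can be reduced for a generic metric, the second not even by allowing all nonzero Poisson brackets. In four dimensions the numbers are three and two. Thus the smallest calculus that locally accommodates all analytic spacetimes of general relativity is six-dimensional (Corollary~\ref{answer}).

The question comes from the quantum anomaly for differential structures \cite{BegMa1}, whereby associativity and symmetry can together rule out a calculus of classical dimension. In examples such as the bicrossproduct model spacetime \cite{Sit} and the angular momentum algebra \cite{BatMa}, one extra direction cures the anomaly and its partial derivative is a Laplacian. Majid \cite{Ma:alm} proposed (\ref{principle}) as the general origin of the wave operator. He realised it with $k=1$ for static metrics whose spatial part has a conformal Killing vector, including the Schwarzschild exterior. With zero Poisson bracket, $k=1$ works for any metric \cite{MH,Ma:alm,Ma:recon}. As far as we know, it was not known what a general metric requires once the coordinates fail to commute. There is also the hope, expressed in \cite{BegMa2}, that consistency of the quantum geometry might explain Einstein's equations. Our results show what the existence of a calculus and wave operator can contribute to this. In four dimensions it is a real constraint on the metric for $k=1$, and locally no constraint at all on an analytic metric for $k=2$.

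Section 2 derives the semiclassical equations, following \cite{Haw,BegMa1}, and shows that some restriction on the Poisson bracket is needed for any calculus to exist (Proposition~\ref{none}). Section 3 reduces the symplectic problem, to all orders in $\lambda$, to a system of equations for an immersion of $M$ in affine space and a conormal field along it. The calculi used there have a central basis and are of the type in \cite{DM}. The construction is related to matrix models \cite{Stei}, where a Laplacian is built from double commutators with the coordinates of an isometric immersion. That takes about $n^2/2$ coordinates, and ours takes about half as many.

Sections 4 and 5 analyse this system by methods from the theory of isometric immersions. We use Nash's implicit function theorem \cite{Nash} in Gromov's form \cite{Gro}, and we adapt Janet's induction on dimension \cite{Jan,Car}. The lower bounds are by counting jets, as was done for Hessian metrics in \cite{AA}. The case $n=2$, $k=1$ of the local problem is covered by \cite{AA}, and a Euclidean analogue is studied in \cite{MM}. In Section 6 we solve the system with $k=1$ for spherically symmetric metrics, which need not be static.

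We note the limits of these results. The exact numbers are local and analytic; for smooth metrics we determine only the leading term $n^2/4$. We do not decide whether all Ricci flat spacetimes can manage with $k=1$. As in the spacetime part of \cite{Ma:alm}, we go as far as the wave operator and do not construct a quantum metric or connection.

Functions take values in $\F=\R$ or $\C$, while metrics and Poisson brackets are real, and metrics may have any signature. The lower bounds hold over both fields and the solutions that we construct are real. Manifolds are connected, $\lambda$ is a formal parameter, and $\bd$ is the classical exterior derivative.

\section{Calculi that carry a wave operator}

Let $M$ be a Poisson manifold with Hamiltonian vector fields $X_f=\{f,\ \}$. A star product is an associative product $\bullet$ on $A=C^\infty(M)[[\lambda]]$, given by bidifferential operators, with unit $1$ and
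\[ f\bullet h=fh+O(\lambda),\qquad [f,h]=\lambda\{f,h\}+O(\lambda^2).\]
We write $(\ ,\ )$ for the inverse of a metric $g$ and $\square_g$ for its Laplace--Beltrami operator. All maps between deformed objects are linear over $\F[[\lambda]]$.

\begin{definition}\label{calc}
A {\em calculus with $k$ extra dimensions} on $A$ consists of
\begin{enumerate}
\item a vector bundle $E$ of rank $n+k$ and an $A$-bimodule structure on $\Omega^1=\Gamma(E)[[\lambda]]$, both actions being the usual one modulo $\lambda$;
\item a derivation $\extd:A\to\Omega^1$ with $\extd f=\iota\bd f+O(\lambda)$ for an injective bundle map $\iota:T^*M\to E$.
\end{enumerate}
It {\em carries} $g$ if there is a left $A$-module map $\xi:\Omega^1\to A$ such that
\[ \xi(\extd f)=\frac\lambda2\,\square f,\qquad \square f=\square_g f+O(\lambda).\]
\end{definition}

The next lemma shows that the classical limit of $\xi$ vanishes nowhere. We can therefore choose $\theta'$ with $\xi(\theta')=1$ and obtain (\ref{principle}) with $\extd'f\in\ker\xi$. As in \cite{Ma:alm}, we do not insist that $\Omega^1=A\bullet\extd A$. One can always pass to this sub-bimodule, and we return to the point after Proposition~\ref{reduce}.

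\begin{lemma}\label{semi}
For any calculus, define $D$ by $[f,s]=\lambda D_fs+O(\lambda^2)$ for $s\in\Gamma(E)$. Then
\begin{gather}
D_{fh}=fD_h+hD_f,\quad D_f(hs)=\{f,h\}s+hD_fs,\quad [D_f,D_h]=D_{\{f,h\}},\label{flat}\\
\iota\bd\{f,h\}=D_f\iota\bd h-D_h\iota\bd f.\label{cocycle}
\end{gather}
Let $\xi:\Omega^1\to A$ be a left module map with classical limit $\nu\in\Gamma(E^*)$. Then $\xi\extd=O(\lambda)$ iff $\nu\iota=0$. In this case the classical limit of $\frac2\lambda\xi\extd$ differs from $\square_g$ by a vector field iff
\begin{equation}\label{symbol}
(\bd f,\bd h)=-\nu(D_h\iota\bd f),\qquad\forall f,h\in C^\infty(M).
\end{equation}
\end{lemma}
\proof Equations (\ref{flat}) are the leading terms of the Leibniz and Jacobi identities for commutators, and (\ref{cocycle}) is the leading term of $\extd[f,h]=[\extd f,h]+[f,\extd h]$. The criterion $\nu\iota=0$ is clear. Next,
\[ \xi\extd(f\bullet h)=f\bullet\xi\extd h+h\bullet\xi\extd f-\xi([h,\extd f]),\]
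so the classical limit $P$ of $\frac2\lambda\xi\extd$ obeys $P(fh)=fPh+hPf-2\nu(D_h\iota\bd f)$. The operator $\square_g$ obeys the same identity with last term $2(\bd f,\bd h)$. Hence $P-\square_g$ is a derivation iff (\ref{symbol}) holds. \endproof

Thus $D$ is a flat contravariant connection, as in \cite{Haw,BegMa1} for $k=0$. By (\ref{symbol}), the metric measures its failure to preserve the classical cotangent bundle. In particular, a calculus that carries a metric has $k\ge1$. At regular points of the bracket, equations (\ref{flat})--(\ref{cocycle}) can be integrated.

\begin{lemma}\label{normal}
Near a point where the bracket has constant rank, let $p_i,q_i,y^b$ be Darboux coordinates, the $y^b$ being Casimirs. Then $E$ has a local frame in which
\[ D_f=X_f+\sum_b\frac{\del f}{\del y^b}N_b(y),\qquad \iota\bd f=\{f,u\}+\sum_b\frac{\del f}{\del y^b}\big(N_b(y)u+v_b(y)\big),\]
where $u$ and $v_b$ take values in $\F^{n+k}$ and the $N_b$ are matrices.
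\end{lemma}
\proof By (\ref{flat}) the $D_{p_i},D_{q_i}$ define a flat connection along the symplectic leaves, and we choose a frame parallel for it. Each $D_{y^b}$ is a bundle map commuting with this connection, hence a matrix $N_b(y)$. Equation (\ref{cocycle}) for pairs among the $p_i,q_i$ says that the $\iota\bd p_i,\iota\bd q_i$ are the components of a leafwise closed 1-form. So they equal $\{p_i,u\},\{q_i,u\}$ for some $u$. Finally, (\ref{cocycle}) for the pairs $(p_i,y^b)$ and $(q_i,y^b)$ says that $\iota\bd y^b-N_bu$ is constant on leaves. \endproof

At a singular point, extra dimensions may be of no help.

\begin{proposition}\label{none}
Give $\R^5$ the Poisson bracket
\[ \{x_i,x_j\}=\eps_{ijl}x_l,\qquad \{p,q\}=x_1^2+x_2^2+x_3^2,\qquad\{x_i,p\}=\{x_i,q\}=0.\]
No star product on a neighbourhood of the origin has a calculus, for any finite $k$.
\end{proposition}
\proof The Jacobi identity holds since $\sum x_i^2$ is a Casimir. Suppose that there is a calculus. The bracket vanishes at the origin, so the $D_{x_i}$ give a representation of $so_3$ on the fibre of $E$ there. If this were trivial, (\ref{cocycle}) would give $\iota\bd x_l=0$ at the origin. So it is nontrivial.

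On the submanifold $Z=\{x_1=x_2=0\}$, the field $X_{x_3}$ vanishes and $X_p,X_q$ are tangent. The corresponding operators therefore restrict to $E|_Z$, in the form
\[ D_{x_3}=T,\qquad D_p=x_3^2\del_q+a,\qquad D_q=-x_3^2\del_p+b\]
for matrix functions $T,a,b$. By (\ref{flat}), $[D_p,T]=0$ and $[D_p,D_q]=2x_3T$. Modulo $x_3^2$ this gives $[a,T]\equiv0$ and $[a,b]\equiv 2x_3T$, so that
\[ 2x_3\,{\rm tr}\,T^2\equiv{\rm tr}(T[a,b])={\rm tr}([T,a]b)\equiv0.\]
Thus ${\rm tr}\,T^2=0$ at the origin, which is impossible in a nontrivial representation of $so_3$. \endproof

\section{Symplectic spacetimes}

Now let $(M,\omega)$ be symplectic. We use $\omega$ to turn the inverse metric into a nondegenerate covariant tensor $H$, by
\[ H(X_f,X_h)=(\bd f,\bd h),\qquad\text{that is,}\qquad H_{ij}=\omega_{ia}g^{ab}\omega_{jb}.\]
For maps $u,\nu:M\to\F^N$ we denote components by upper indices and partial derivatives by lower ones. The system that we study in the rest of the paper is
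\begin{equation}\label{main}
\nu\cdot u_i=0,\qquad \nu_i\cdot u_j=H_{ij}.
\end{equation}
It says that $u$ is an immersion, that $\nu$ is conormal to it, and that $-H$ is the second fundamental form of $u$ in the direction $\nu$. The first equation makes $\nu_i\cdot u_j=-\nu\cdot u_{ij}$ symmetric. It also shows that multiplying $\nu$ by a function multiplies $H$ by that function, so only the conformal class of $g$ matters.

\begin{proposition}\label{reduce}
If (\ref{main}) has a solution with $N=n+k$, then every star product on $(M,\omega)$ has a calculus with $k$ extra dimensions that carries $g$. Conversely, if $M$ is simply connected and some star product has such a calculus, then (\ref{main}) has a solution with $N=n+k$.
\end{proposition}
\proof Given a solution, let $\Omega^1$ be the free module with central basis $e_1,\dots,e_N$, and put
\begin{equation}\label{inner}
\extd f=\frac1\lambda\sum_a[f,u^a]e_a,\qquad \xi\Big(\sum_a f^ae_a\Big)=\sum_af^a\bullet(\nu^a+\lambda\mu^a),
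\end{equation}
with functions $\mu^a$ to be chosen. Then $\extd$ is a derivation, $D_f=X_f$, and $\iota\bd f=\{f,u\}$. Since $H$ is nondegenerate, $\iota$ is injective. The first equation of (\ref{main}) says that $\nu\iota=0$, and given this,
\[ -\nu(D_h\iota\bd f)=-\nu\cdot\{h,\{f,u\}\}=\{h,\nu\}\cdot\{f,u\}.\]
So the second equation is equivalent to (\ref{symbol}). By Lemma~\ref{semi} the classical limit of $\square$ is $\square_g$ plus a vector field. The term $\mu$ contributes $2\mu\cdot\{f,u\}$ to it, which by injectivity of $\iota$ can be any vector field. We choose $\mu$ to make the total zero.

Conversely, $D$ is an ordinary flat connection because the $X_f$ span $TM$, and we trivialise $E$ by it. By (\ref{cocycle}), $X_f\mapsto\iota\bd f$ is a closed $\F^N$-valued 1-form, so it equals $\bd u$ for some $u$. The same computation now gives (\ref{main}). \endproof

The calculus (\ref{inner}) is inner, with $[f,\theta]=\lambda\extd f$ for $\theta=\sum u^ae_a$. Any constant linear combination of the $u^a$ can be removed, which lowers $N$. If $u$ is analytic and no such combination remains, its derivatives of positive order span $\F^N$ at each point. Iterated commutators $[h_1,[h_2,\cdots\extd f]]$ lie in $A\bullet\extd A$, and it follows that locally $A\bullet\extd A$ becomes all of $\Omega^1$ once $\lambda$ is inverted.

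If we leave out $\nu$, the same proof identifies the anomaly itself with a classical invariant.

\begin{corollary}
Let $\F=\R$ and let $M$ be symplectic and simply connected. For any star product, the least dimension $n+k$ of a calculus is the least dimension of a Euclidean space in which $M$ immerses.
\end{corollary}

For example, $S^2$ needs one extra dimension and $\C P^2$ needs three, with no assumption of symmetry.

For physical use one would like $\square$ to be symmetric, and this costs no further dimensions. Let $\F=\C$ and suppose that complex conjugation, with $\lambda^*=-\lambda$, is an anti-involution $*$ of $A$. There is a trace $\Tr$ on compactly supported elements which deforms the Liouville integral \cite{GR}, and by taking its real part we may suppose that it commutes with $*$. Let $\rho$ be the ratio of the metric volume to the Liouville volume.

\begin{proposition}
For a real solution of (\ref{main}), the map $\xi$ can be chosen so that $\square$ is symmetric, to all orders, for the Hermitian form $\Tr(h^*\bullet f\bullet\rho)$ on compactly supported elements.
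\end{proposition}
\proof We take $\xi(e_a)=\kappa^a\bullet\rho^{-1}$, the inverse being taken in $A$, with $\kappa^a=\rho\nu^a+O(\lambda)$ self-adjoint. Omitting the symbol $\bullet$, we have
\[ \Tr(h^*(\square f)\rho)-\Tr((\square h)^*f\rho)=\frac{2}{\lambda^2}\Tr(h^*fS),\qquad S=\sum_a[u^a,\kappa^a].\]
So we need $S=0$. Its term of order $\lambda$ vanishes because $(\rho\nu)_i\cdot u_j$ is symmetric.

Suppose that $S=\lambda^{r+1}s+\cdots$ with $r\ge1$. Then $\bar s=(-1)^rs$, and if $M$ is compact then $s$ has Liouville integral zero, since $\Tr\,S=0$. In either case $s$ is the Liouville divergence of a vector field. Adding $\lambda^r\delta^a$ to $\kappa^a$ changes $s$ by the divergence of $\sum\delta^aX_{u^a}$, which can be any vector field. We can thus remove $s$, taking $\bar\delta^a=(-1)^r\delta^a$ to keep $\kappa^a$ self-adjoint. Induction gives $S=0$.

The classical limit of $\square$ is now $\square_g+Y$ for a vector field $Y$. By symmetry, $Y$ is imaginary and preserves the metric volume. Add $\lambda\delta^a$ to $\kappa^a$, with $\delta^a$ imaginary and $2\sum\delta^aX_{u^a}=\rho Y$. This cancels $Y$. It leaves $S$ unchanged at order $\lambda^2$, since $\rho Y$ has Liouville divergence zero. We then repeat the induction from $r=2$, which does not affect the classical limit. \endproof

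\section{Lower bounds and global existence}

We first show that the number of extra dimensions must grow like $n^2/4$, and then that this many are enough for any smooth metric.

\begin{theorem}\label{lower}
For a residual set of smooth metrics $g$ of given signature on $M$, in the Whitney topology, the following holds on every open subset.
\begin{enumerate}
\item No star product with nonzero Poisson bracket has a calculus carrying $g$ with $k<(n-1)(n-2)/4$.
\item If a symplectic form on $M$ is fixed in advance, no star product for it has a calculus carrying $g$ with $k<n(n-1)/4$.
\end{enumerate}
These properties hold near any point at which a certain finite jet of $g$ avoids a proper algebraic subset. In particular there are analytic metrics that have them.
\end{theorem}
\proof (1) Work in a chart $x^1,\dots,x^n$ and suppose that there is such a calculus. Choose a point near which the bracket has constant nonzero rank. Some $x^j$ has nonzero Hamiltonian vector field there. The construction of Darboux coordinates \cite{Wei} can start from any such function, so we may take $p_1=x^j$. We use the frame of Lemma~\ref{normal}. Since $\nu$ annihilates the image of $\iota$, which has rank $n$, it is determined by $k$ of its components through Cramer's rule.

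By (\ref{symbol}), the $s$-jet of the inverse metric at our point is then a rational function of the $(s+2)$-jets of the following data:
\begin{itemize}
\item the $n-1$ remaining Darboux coordinates;
\item the $n+k$ components of $u$ and the $k$ components of $\nu$;
\item the entries of $N_b$ and $v_b$, which depend on at most $n-2$ variables.
\end{itemize}
Only finitely many rational functions occur, according to the rank, the index $j$ and the minor used. The Zariski closure $Z_s$ of the union of their complex images therefore has
\[ \dim Z_s\le(2n+2k-1)\binom{n+s+2}{n}+O(s^{n-2}).\]
The space of all $s$-jets has dimension $\frac12n(n+1)\binom{n+s}{n}$. The inequality $k<(n-1)(n-2)/4$ is equivalent to $2n+2k-1<\frac12n(n+1)$. So for large $s$ the real points of $Z_s$ have codimension greater than $n$. By Thom's transversality theorem, applied in countably many charts, the jets of a residual set of metrics never meet $Z_s$. Since $Z_s$ is closed, a metric whose jet avoids it at one point also does so nearby.

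(2) Work in a fixed Darboux chart. The only data are now $u$ and $k$ components of $\nu$, so $2n+2k-1$ is replaced by $n+2k$. This is less than $\frac12n(n+1)$ iff $k<n(n-1)/4$. \endproof

A map into a vector space is called {\em free} if its first and second partial derivatives are linearly independent at each point. If $u$ is free then (\ref{main}) is a solvable linear system for $\nu$, namely $\nu\cdot u_i=0$, $\nu\cdot u_{ij}=-H_{ij}$. A generic map to $\R^{n(n+5)/2}$ is free \cite{Gro}, so $n(n+3)/2$ extra dimensions always suffice. For large $n$ this is about twice the lower bound. To close the gap we must vary $u$ and $\nu$ together, and for this we use the following form of Nash's theorem.

\begin{theorem}[{\cite[\S\S2.3.1--2.3.2]{Gro}}]\label{nash}
Let $V$ be a real vector space with a nondegenerate quadratic form and let $w^0:M\to V$ be smooth and free, with $M$ not necessarily compact. There is an integer $s$ and a neighbourhood of zero, in the fine $C^s$ topology on symmetric 2-tensors, with the following property. For each smooth $K$ in it, some smooth $w:M\to V$ induces the form induced by $w^0$ plus $K$.
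\end{theorem}

The signature of $V$ plays no role here. The infinitesimal inverse required in \cite{Gro} is obtained by prescribing the inner products of a variation with the independent vectors $w_i,w_{ij}$. Immersions into pseudo-Euclidean spaces of dimension $n^2/2+O(n)$ are also treated in \cite{Gro}, but the conformal freedom in (\ref{main}) allows a short direct argument.

\begin{theorem}\label{global}
Let $g$ be a smooth metric on a symplectic manifold of dimension $n$. Every star product has a calculus carrying $g$ with
\[ k=\Big\lceil\frac{n(n+3)}4\Big\rceil+5n+1\le\frac{n^2}4+6n+1.\]
\end{theorem}
\proof We solve (\ref{main}) and apply Proposition~\ref{reduce}. Fix an immersion $x:M\to\R^{2n}$ and put $q=2\lceil n(n+3)/4\rceil$.

We first choose linear forms $\ell_1,\dots,\ell_q$ on $\R^{2n}$ such that the $(\bd\ell_a(x))^2$ span $S^2T^*M$ at every point. If they fail to span at some point, there is a nonzero $c\in S^2TM$ there with $c(\bd\ell_a(x),\bd\ell_a(x))=0$ for all $a$. For given $c$, this confines each $\ell_a$ to a quadric hypersurface. The point and the line through $c$ depend on $n+\frac12n(n+1)-1<q$ parameters, so the bad choices have measure zero.

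Put $y_a=\ell_a(x)^2$. The map $(x,y)$ is free. Indeed, suppose that an operator $c^{ij}\del_i\del_j+c^i\del_i$ kills it at a point. As it kills $x$, its value on $y_a$ is $2c(\bd\ell_a(x),\bd\ell_a(x))$. Hence $c^{ij}=0$, and then $c^i=0$.

Split $y$ into halves $y_+,y_-$, with corresponding signs $\sigma_a=\pm1$, and set
\[ u^0=(x,\ y_++y_-),\qquad \nu^0=\Big(-\frac43\sum_a\sigma_a\ell_a(x)^3\ell_a,\ y_+-y_-\Big).\]
Both take values in $\R^{N_0}$, where $N_0=2n+q/2$. The map $w^0=(u^0,\nu^0)$ is free, since $(x,y)$ is a linear image of it. For the quadratic form $\nu\cdot u$ on $\R^{2N_0}$ it induces
\[ -4\sum_a\sigma_a\ell_a(x)^2(\bd\ell_a(x))^2+\sum_a\sigma_a(\bd y_a)^2=0.\]
Any fine neighbourhood of zero contains $\chi H$ for some positive function $\chi$: take a combination of a locally finite partition of unity with small enough coefficients. So Theorem~\ref{nash} gives $u,\nu:M\to\R^{N_0}$ for which the symmetric part of $\nu_i\cdot u_j$ is $\chi H_{ij}$.

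It remains to remove the 1-form $\nu\cdot\bd u$. Since $x$ is an immersion, we can write it as $-2\beta\cdot\bd x$ with $\beta:M\to\R^{2n}$. Append the components
\[ (x,\ \beta,\ \beta\cdot x)\ \text{ to }u,\qquad (\beta,\ -x,\ 1)\ \text{ to }\nu.\]
They add $2\beta\cdot\bd x$ to $\nu\cdot\bd u$, and they add only the skew tensor $\beta_i\cdot x_j-x_i\cdot\beta_j$ to $\nu_i\cdot u_j$. Now $\nu\cdot\bd u=0$, so $\nu_i\cdot u_j$ is symmetric and equals $\chi H_{ij}$. Dividing $\nu$ by $\chi$ gives a solution of (\ref{main}) with $N=N_0+4n+1$. \endproof

\section{The exact number of extra dimensions}

In this section we show that both bounds of Theorem~\ref{lower} are attained.

\begin{theorem}\label{local}
Let $n$ be even and let $g$ be an analytic metric near a point.
\begin{enumerate}
\item If $k\ge n(n-1)/4$, then for every analytic symplectic form $\omega$ the system (\ref{main}) has a real analytic solution with $N=n+k$ near the point.
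\item If $n\ge4$ and $k\ge(n-1)(n-2)/4$, the same holds for some analytic symplectic form $\omega$.
\end{enumerate}
In each case every star product for $\omega$ has, near the point, a calculus with $k$ extra dimensions that carries $g$.
\end{theorem}

We put $r=n-1$ in case (1) and $r=n-2$ in case (2), so that the hypothesis on $k$ reads
\[ 2k\ge\tfrac12r(r+1).\]
We write $w=(u,\nu)\in\R^{2N}$ and use the nondegenerate pairing
\[ \langle(u,\nu),(\tilde u,\tilde\nu)\rangle=\nu\cdot\tilde u+\tilde\nu\cdot u.\]
Let $\R^m\subset\R^n$ be the span of the first $m$ coordinates. The proof starts from an approximate solution for constant $H$, chosen so that its derivatives are as independent as we shall need.

\begin{lemma}\label{model}
Let $\eta$ be a diagonal matrix with entries $\pm1$. There is a polynomial map $w^0=(u,\nu)$ with
\[ \nu\cdot u_i=O(|x|^4),\qquad \nu_i\cdot u_j=\eta_{ij}+O(|x|^3),\]
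such that the following vectors are linearly independent at the origin:
\begin{equation}\label{family}
(0,\nu);\qquad (u_i,0),\ (0,\nu_i)\ \ (i<n);\qquad w^0_n;\qquad w^0_{ij}\ \ (i\le j\le r).
\end{equation}
\end{lemma}
\proof Squares of linear forms span the quadratic forms, and $\eta$ is nonzero on $\R^r$. So we can choose linear forms $\ell_0,\dots,\ell_{2k-2}$ on $\R^n$ such that the $2k$ forms $\eta,\ell_0^2,\dots,\ell_{2k-2}^2$ span the quadratic forms on $\R^r$. Since $r<n$, we can also arrange $\del_n\ell_0\ne0$. Put
\[ \phi=\ell_0^3,\qquad a=(\ell_1^2,\dots,\ell_{k-1}^2),\qquad b=(\ell_k^2,\dots,\ell_{2k-2}^2).\]
Moving indices with $\eta$, we take
\begin{gather*}
u=(z,\ a+b,\ F),\qquad \nu=(\zeta,\ a-b,\ -1),\\
z^l=x^l+\del^l\phi+Y^l,\qquad\zeta_l=x_l-\del_l\phi+Z_l,
\end{gather*}
where $Y^l,Z_l$ are homogeneous cubics and $F$ is a polynomial. The terms of degree one in $\nu_i\cdot u_j$ cancel, and the terms of degree two are
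\[ \del_jY_i+\del_iZ_j-\del_i\del_l\phi\,\del_j\del^l\phi+\del_ia\cdot\del_ja-\del_ib\cdot\del_jb+(\del_ia\cdot\del_jb-\del_ib\cdot\del_ja).\]
The third, fourth and fifth terms are combinations of expressions $\ell^2\del_i\ell\,\del_j\ell=\del_i(\frac13\ell^3\del_j\ell)$. The bracket equals $\del_i(a\cdot\del_jb)-\del_j(a\cdot\del_ib)$. So we can choose $Y,Z$ to make the total zero.

The 1-form $\gamma=\zeta\cdot\bd z+(a-b)\cdot\bd(a+b)$ then has $\bd\gamma=O(|x|^3)$. By the Poincar\'e lemma we can choose $F$ with $\bd F=\gamma+O(|x|^4)$. This gives both estimates, and also $\del_i\del_jF(0)=\eta_{ij}$.

At the origin, the first three groups in (\ref{family}) are independent. The quotient of $\R^{2N}$ by their span has dimension $2k$. Up to nonzero factors, the coordinates of $w^0_{ij}$ in it are
\[ \del_i\del_j\del_n\phi,\qquad \del_i\del_ja,\qquad\del_i\del_jb,\qquad\eta_{ij}.\]
These are the $ij$ entries of our $2k$ quadratic forms. As the forms span on $\R^r$, the $w^0_{ij}$ with $i\le j\le r$ are independent in the quotient. \endproof

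We now build an exact solution one variable at a time. A parameter $\eps$ will allow us to pass from constant to general $H$.

\begin{lemma}\label{janet}
Let $H_{ij}(x,\eps)$ be symmetric and analytic near the origin, with $H(x,0)=\eta$. For each $m\le r+1$ there is a map $w$, analytic near the origin of $\R^m\times\R$, that solves (\ref{main}) for $i,j\le m$. At $\eps=0$ it obeys
\begin{equation}\label{keep}
w=w^0+O(|x|^3),\qquad\langle w-w^0,w^0_p(0)\rangle=0\quad(m<p\le n).
\end{equation}
\end{lemma}
\proof For $m=0$ take $w=w^0(0)$. Suppose that $w$ has been found on $\R^{m-1}$. Let $i,j<m$ and let a prime denote $\del_m$. For any map $w$ on $\R^m$, put
\begin{gather*}
K^0=\nu\cdot u',\qquad K^1_i=\nu_i\cdot u'-H_{im},\qquad K^2_i=\nu'\cdot u_i-H_{im},\\
K^3=\nu'\cdot u'-H_{mm},\qquad K^4_{ij}=\langle w',w_{ij}\rangle-\del_iH_{jm}-\del_jH_{im}+H_{ij}'.
\end{gather*}
Direct differentiation gives the identities
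\begin{equation}\label{prop}
(\nu\cdot u_i)'=K^2_i-K^1_i+\del_iK^0,\qquad(\nu_i\cdot u_j-H_{ij})'=\del_iK^2_j+\del_jK^1_i-K^4_{ij}.
\end{equation}
The equations of (\ref{main}) that involve the index $m$ are $K^0=\cdots=K^3=0$. So by (\ref{prop}) it is enough to extend $w$ to $\R^m$ with all the $K$ zero.

As functions of $w'$, the $K$ have gradients
\begin{equation}\label{grad}
(0,\nu),\qquad(0,\nu_i),\qquad(u_i,0),\qquad w',\qquad w_{ij}\ \ (i\le j)
\end{equation}
with respect to $\langle\ ,\ \rangle$. Evaluate these at the origin, with $\eps=0$ and $w'=w^0_m(0)$. By (\ref{keep}) and Lemma~\ref{model} they are independent, even together with the $w^0_p(0)$ for $p>m$. Complete them to a basis of $\R^{2N}$ by constant vectors $c$, including these $w^0_p(0)$ among the $c$.

We first find the initial value of $w'$ on $\R^{m-1}$ from the $2N$ equations
\begin{equation}\label{init}
K=0,\qquad\langle w'-w^0_m,c\rangle=0.
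\end{equation}
At $\eps=0$, the trial value $w'=w^0_m$ satisfies them up to $O(|x|^2)$. To see this, note that $w^0$ itself has all $K=O(|x|^2)$, by Lemma~\ref{model} and (\ref{prop}). Replacing $w^0$ by $w$ on $\R^{m-1}$ changes $K^0,\dots,K^3$ by $O(|x|^2)$. It changes $K^4_{ij}$ by
\[ \langle w^0_m,(w-w^0)_{ij}\rangle=\langle w^0_m(0),(w-w^0)_{ij}\rangle+O(|x|^2),\]
and the first term on the right vanishes by (\ref{keep}) for $m-1$. The implicit function theorem now gives an analytic solution $w'$ of (\ref{init}), with $w'=w^0_m+O(|x|^2)$ at $\eps=0$.

With these initial values of $w$ and $w'$, we solve
\begin{equation}\label{evol}
\begin{gathered}
(K^0)'=(K^1_i)'=(K^2_i)'=(K^3)'=0,\qquad (K^4_{ij})'=\del_i\del_jK^3,\\
\langle w''-w^0_{mm},c\rangle=0.
\end{gathered}
\end{equation}
The only third derivatives here occur in the term $\langle w',w'_{ij}\rangle$, which appears on both sides of the equation for $K^4_{ij}$ and cancels. The system is thus of second order. It is linear in $w''$, with coefficient vectors (\ref{grad}) and $c$. So it can be solved for $w''$, and the Cauchy--Kovalevskaya theorem gives a solution analytic in $(x,\eps)$. Since the $K$ vanish initially, (\ref{evol}) shows first that $K^0,\dots,K^3$ vanish identically, and then that $K^4$ does.

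It remains to check (\ref{keep}). At $\eps=0$ the map $w^0$ satisfies (\ref{evol}) at the origin, because it has $K=O(|x|^2)$ and $K^3=O(|x|^3)$. The derivatives of $w$ and $w^0$ of order at most two agree there, except possibly for $\del_m^2$. Since (\ref{evol}) determines $w''$ from the others, these agree as well. Finally, (\ref{init}) and (\ref{evol}) make $\langle w-w^0,c\rangle$ independent of $x^m$, which gives the second part of (\ref{keep}). \endproof

\proof[Proof of Theorem~\ref{local}] (1) Choose coordinates centred at the point with $H(0)=\eta$. Apply Lemma~\ref{janet} with $m=n$ to the components $H_{ij}(\eps x)$, and fix a small $\eps\ne0$. Then $\eps^2u(x/\eps)$ and $\nu(x/\eps)$ solve (\ref{main}) for $H$.

(2) Choose coordinates that are orthonormal for $g$ at the origin, and put
\[ \omega=\bd x^1\wedge\bd x^2+\cdots+\bd x^{n-1}\wedge\bd x^n+\bd\alpha,\qquad\alpha=\sum_{i<n}\alpha_i\,\bd x^i.\]
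Here $\alpha$ is a further unknown, and we take $H_{ij}=\omega_{ia}g^{ab}(\eps x)\omega_{jb}$. For $\alpha=0$ and $\eps=0$ this is diagonal with entries $\pm1$. So Lemma~\ref{janet}, with $\alpha=0$ and $m=r+1=n-1$, gives $w$ on $\R^{n-1}$.

We perform the last step $m=n$ with the initial conditions $\alpha=\alpha'=0$ on $\R^{n-1}$. These leave $H$ unchanged on that hypersurface. Among the $K$, only $K^4_{ij}$ contains $\alpha''$, through $H'_{ij}$. At the origin, with $\eps=0$, this contribution is
\[ -g^{nn}\big(\alpha_i''\,\delta_{j,n-1}+\alpha_j''\,\delta_{i,n-1}\big).\]
Thus $\alpha''$ enters the $n-1$ quantities $K^4_{i,n-1}$ through an invertible matrix, and does not enter the others. The gradients of those others with respect to $w'$ are exactly the vectors (\ref{family}), since $r=n-2$. Complete these to a basis by constant vectors $c$.

Then (\ref{init}) is a square system for $(w',\alpha'')$. At the origin, with $\eps=0$, it is solved by $(w^0_n(0),0)$ and has an invertible block triangular Jacobian. It therefore determines analytic initial values of $w'$ and $\alpha''$.

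The system (\ref{evol}) is now of order two in $w$ and three in $\alpha$. It is linear in $(w'',\alpha''')$, with the same Jacobian as its coefficient matrix. So it is again of Cauchy--Kovalevskaya type and has an analytic solution. As before, all the $K$ vanish and (\ref{prop}) gives (\ref{main}). The form $\omega$ is closed, and it is nondegenerate near the origin. We rescale as in (1), replacing the components $\omega_{ij}(x)$ by $\omega_{ij}(x/\eps)$.

The last assertion follows from Proposition~\ref{reduce}. \endproof

In odd dimensions we combine this construction with the calculus of \cite{MH,Ma:alm} in one central variable.

\begin{proposition}\label{odd}
Let $n\ge3$ be odd and $2k\ge1+\frac12(n-1)(n-2)$. Any analytic metric is carried, near each point, by a calculus with $k$ extra dimensions on a star product whose bracket has rank $n-1$.
\end{proposition}
\proof In Gaussian coordinates from a non-null hypersurface, $g=\sigma\,\bd y^2+g_y$, where $\sigma=\pm1$ and the $g_y$ are metrics on $\R^{n-1}$. We take the Moyal product on $\R^{n-1}$, with $y$ central. We claim that (\ref{main}) for $g_y$ has a solution, analytic in $y$, with $N=n-1+k$ and last component $\nu^N=-1$.

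To see this, follow the proof of Theorem~\ref{local}(1) in dimension $n-1$, treating $y$ as a parameter like $\eps$. Here $r=n-2$ and $2k-1\ge\frac12r(r+1)$. So in Lemma~\ref{model} we can make the forms $\ell_0^2,\dots,\ell_{2k-2}^2$ span without the help of $\eta$. The unit vector in the direction of $F$ is then independent of (\ref{family}), and we include it among the $c$ at every step. Its pairing with $w$ is $\nu^N$, which therefore remains equal to $-1$.

Now adjoin to the central basis $e_1,\dots,e_N$ an element $e_0$, and define
\begin{gather*}
[e_0,f]=-\lambda\sigma(\del_yf)e_N,\\
\extd f=\frac1\lambda\sum_{a=1}^N[f,u^a]e_a+(\del_yf)e_0-\frac\lambda2\sigma(\del_y^2f)e_N.
\end{gather*}
Since $\del_y$ is a derivation of $A$, this gives a bimodule and a derivation $\extd$. The calculus has dimension $N+1=n+k$. With $\xi(e_0)=0$ and $\xi(e_a)=\nu^a$, the classical limit of $\frac2\lambda\xi\extd$ is $\square_{g_y}+\sigma\del_y^2$ plus a vector field. We correct $\xi$ at order $\lambda$ as in Proposition~\ref{reduce}. \endproof

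Together with Theorem~\ref{lower}, these results give the following.

\begin{corollary}\label{answer}
Fix a signature in dimension $n$. Let $k(n)$ be the least $k$ such that every analytic metric is carried, near each point, by a calculus with $k$ extra dimensions on some star product with nonzero Poisson bracket. Then $k(2)=1$ and
\[ k(n)=\Big\lceil\frac{(n-1)(n-2)}4\Big\rceil\qquad(n\ge3),\]
except that it may be one more when $n\equiv1\pmod 4$. In particular $k(2)=k(3)=1$, $k(4)=2$, and $k(n)\ge2$ for all $n\ge4$. If an analytic symplectic form is prescribed, the corresponding number is $\lceil n(n-1)/4\rceil$.
\end{corollary}

\section{Spherical symmetry and the Kruskal black hole}

Theorem~\ref{lower} says that four-dimensional spacetimes with $k=1$ are special. By Proposition~\ref{reduce}, in the symplectic case they are locally those for which $H$ is conformal to the second fundamental form of a hypersurface in five dimensions. We now show that they include the spherically symmetric ones.

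Away from the centre, such a metric can be written locally as
\begin{equation}\label{sph}
g=R^2\big(e^{2\phi}(-\bd T^2+\bd X^2)+\bd\bn\cdot\bd\bn\big),
\end{equation}
where $\bn\in S^2\subset\R^3$, and $R>0$ and $\phi$ are smooth functions of $(T,X)$. We work on a domain where
\[ h=1+X^2-T^2>0.\]

\begin{proposition}\label{spherical}
The metric (\ref{sph}) is carried by a calculus with one extra dimension, for every star product with symplectic form
\[ \omega=e^\phi\sqrt{2/h}\ \bd T\wedge\bd X+{\rm vol}_{S^2}.\]
\end{proposition}
\proof For this $\omega$ we have
\[ H=\frac1{hR^2}\big(2\,\bd T^2-2\,\bd X^2+h\,\bd\bn\cdot\bd\bn\big).\]
Take $u=(h\bn,T,X)$ and $\tilde\nu=(\bn,2T,-2X)$. Then $\tilde\nu\cdot\bd u=\bd h+2T\bd T-2X\bd X=0$, and $\tilde\nu_i\cdot u_j$ is the tensor in brackets. So $u$ and $\nu=\tilde\nu/(hR^2)$ solve (\ref{main}) with $N=5$. \endproof

For the Schwarzschild black hole with horizon radius $\gamma$, we take $T,X$ to be Kruskal coordinates. Then
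\[ X^2-T^2=\Big(\frac r\gamma-1\Big)e^{r/\gamma},\qquad R=r,\qquad e^{2\phi}=\frac{4\gamma^3}{r^3}e^{-r/\gamma}.\]
The condition $h>0$ is exactly $r>0$. So Proposition~\ref{spherical} applies to the whole maximal extension at once, and the algebra, calculus and wave operator are smooth across the horizon.

The construction also retains the symmetries. Rotations and the Schwarzschild time translation, which is the boost in $(T,X)$, preserve $g$ and $\omega$. They therefore preserve a symplectic connection and the associated Fedosov star product \cite{Fed}. They act linearly on $\R^5=\R^3\oplus\R^{1,1}$, and $u$ and $\nu$ are equivariant. The correction $\mu$ in (\ref{inner}) is unique if we require it to annihilate the transversal vector $(\bn,0,0)$, and it is then equivariant too. Hence the calculus is covariant and $\square$ is invariant.

The rotationally invariant quantisations of the black hole in \cite{BegMa2} have classical dimension and are necessarily nonassociative, while the associative model of \cite{Ma:alm} keeps the spatial coordinates commutative. The present model is associative to all orders and noncommutative in all four directions, with a single extra dimension.

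\end{document}
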